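# Switching a polar space in many hyperplanes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schillewaert and Van de Voorde proved that, with a few exceptions, a quasi-polar space obtained by modifying a classical polar space inside one hyperplane arises by pivoting. We extend this to as many as $\sqrt q/4$ hyperplanes in general position. For Hermitian varieties in odd dimension this range is optimal up to a factor of about 4. For hyperplanes in arbitrary position and large $q$, we show that every modification is a sum of weighted cones and boundedly many subspaces. For parabolic quadrics the hyperplanes are assumed to be tangent.

## 1. Introduction

Let $\mathcal P$ be a non-singular quadric or Hermitian variety in $\mathrm{PG}(m,q)$, $m\ge3$. Its degree $\kappa$ is $2$ or $\sqrt q+1$, respectively. Put

- $\varepsilon=-1$ if $\mathcal P$ is elliptic, or Hermitian with $m$ even;
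- $\varepsilon=+1$ if $\mathcal P$ is hyperbolic, or Hermitian with $m$ odd.

A point set is a *quasi-polar space of the type of $\mathcal P$* if all its hyperplane intersection numbers occur for $\mathcal P$. A tangent hyperplane $H$ meets $\mathcal P$ in a cone. *Pivoting in $H$* replaces the base of this cone by a quasi-polar space of the same type and size. The result is again a quasi-polar space. This construction is due to De Clerck, Hamilton, O'Keefe and Penttila [DHOP] for quadrics, and to De Winter and Schillewaert [DS] for Hermitian varieties.

### Previous results

Schillewaert and Van de Voorde [SV] proved the converse for one hyperplane. Let $\mathcal P'\ne\mathcal P$ be a quasi-polar space of the same type and size that agrees with $\mathcal P$ outside a hyperplane $H$.

- If $q\ge4$, then $H$ is tangent [SV, Lemma 3.5].
- If $H$ is tangent, then $\mathcal P'$ arises by pivoting in $H$, unless $\mathcal P$ is parabolic and $q$ is even [SV, Proposition 4.4].
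- In the latter exceptional case, lines through the nucleus may also occur [SV, Proposition 4.5].

They also construct examples by pivoting in a pencil of hyperplanes. Other constructions are surveyed in [AS]. I know of no earlier converse for two or more hyperplanes.

### New results

Throughout, **$\mathcal P'$ is a quasi-polar space of the type of $\mathcal P$ that agrees with $\mathcal P$ outside the union of distinct hyperplanes $H_1,\dots,H_k$.** The hyperplanes $H_1,\dots,H_t$ are tangent, at the points $P_1,\dots,P_t$, and the others are not tangent. Put $T=H_1\cup\dots\cup H_t$.

The hyperplanes are in *general position* if $P_j\notin H_i$ whenever $j\le t$ and $i\ne j$. We say that $\mathcal P'$ arises by *disjoint pivots* if $\mathcal P\triangle\mathcal P'$ is the disjoint union of sets $\mathcal P\triangle\mathcal P_j$ $(j\le t)$, where $\mathcal P_j$ arises from $\mathcal P$ by a possibly trivial pivot in $H_j$.

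**Theorem A.** *Let the hyperplanes be in general position.*

1. *Let $\mathcal P$ be non-parabolic, and suppose that*
$$t(7k-6)+2\kappa k<q,\tag{1}$$
*as is the case whenever $k\le\sqrt q/4$. If $\varepsilon=-1$, then $\mathcal P'$ arises by disjoint pivots. If $\varepsilon=+1$, then $\mathcal P'$ arises by disjoint pivots if and only if it contains $P_1,\dots,P_t$.*
2. *Let $\mathcal P$ be parabolic, $q$ odd, and $t=k\le\sqrt q/4$. Then $|\mathcal P'|=|\mathcal P|$, and $\mathcal P'$ arises by disjoint pivots.*

For $t=0$ the position hypothesis is empty, which gives the following.

**Corollary.** *If $\mathcal P$ is non-parabolic, no $H_i$ is tangent, and $k<q/(2\kappa)$, then $\mathcal P'=\mathcal P$. For elliptic and hyperbolic quadrics the range is $k<q/4$.*

A *weighted cone* with vertex $P$ in a hyperplane $H\ni P$ is a real function on points that vanishes outside $H$ and is constant on $\ell\setminus\{P\}$ for every line $\ell$ through $P$.

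**Theorem B.** *For every $k$ there are constants $q_0(k)$ and $L(k)$, independent of $m$, such that the following holds for $q\ge q_0(k)$ and hyperplanes in arbitrary position.*

1. *If $\mathcal P$ is non-parabolic, then*
$$1_{\mathcal P'}-1_{\mathcal P}=c+\sum_{U\in\mathcal U}1_U .$$
*Here $c$ is a sum of weighted cones, each having its vertex among $P_1,\dots,P_t$ and lying in one of $H_1,\dots,H_t$. The set $\mathcal U$ consists of at most $L(k)$ subspaces of projective dimension $(m-1)/2$, and it is empty if $\varepsilon=-1$.*
2. *If $\mathcal P$ is parabolic and $t=k$, the same holds with $\mathcal U=\emptyset$, where for even $q$ the nucleus is allowed as a further vertex.*

In particular, no point outside the tangent hyperplanes is removed, and if $\varepsilon=-1$ none is added.

Section 6 shows that general position, the condition on the $P_j$, and the subspaces $U$ cannot be omitted. It also shows that Theorem A fails for $k=\sqrt q+1$ for Hermitian varieties with $m$ odd, and that the Corollary fails for $k=q+1$ for quadrics. Non-tangent hyperplanes of parabolic quadrics are not treated here.

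## 2. Fourier reformulation

We use the standard duality for sets with few intersection numbers (see [CK]).

Let $V=\mathbb F_q^{m+1}$ and $N=|V|^{1/2}$. Projective subspaces are identified with subspaces of $V$. Let $Q$ be the form defining $\mathcal P$, and let $Z=\{x\in V:Q(x)=0\}$.

Let $B$ be the non-degenerate bilinear or Hermitian form associated with $Q$. Write $H_i=p_i^\perp$. Then $Q(p_i)=0$ exactly when $i\le t$, and in that case $P_i=\langle p_i\rangle$. Parabolic quadrics with $q$ even are an exception. They occur only in §5.3, and for them we take $B$ to be the dot product and still write $H_i=p_i^\perp$.

Put $\|f\|_X^2=\sum_{x\in X}|f(x)|^2$ and $\|f\|=\|f\|_V$, and use the same convention for inner products. A function is *homogeneous* if it is real and $f(\lambda x)=f(x)$ for all $\lambda\neq0$. A *$p$-line* is a coset of $\langle p\rangle$. A function is *$p$-invariant* if it is constant on all $p$-lines.

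With $\chi$ the canonical additive character of $\mathbb F_q$, set
$$\hat f(y)=N^{-1}\sum_{x\in V}f(x)\chi(B(x,y)).$$
This transform is unitary, and it is an involution on homogeneous functions. It interchanges the properties "$p$-invariant" and "supported on $p^\perp$". For a subspace $U$,
$$\widehat{1_U}=\frac{|U|}N1_{U^\perp},\qquad \sum_{U^\perp}\hat f=\frac N{|U|}\sum_Uf.\tag{2}$$

Define a homogeneous function $d$ by $d(x)=(1_{\mathcal P'}-1_{\mathcal P})(\langle x\rangle)$ for $x\ne0$, and $d(0)=|\mathcal P'|-|\mathcal P|$. Summing over the vectors of each point gives
$$\hat d(y)=q^{-(m-1)/2}\bigl(|\mathcal P'\cap y^\perp|-|\mathcal P\cap y^\perp|\bigr)\qquad(y\in V).$$

**Non-parabolic case.** Put $e=\varepsilon\hat d$. By [SV, Lemma 2.1], $|\mathcal P'|=|\mathcal P|$ unless $\mathcal P=Q^-(3,q)$ and $\mathcal P'$ is a line. In that event $k$ planes would cover $q^2-1$ points of $\mathcal P$, so $k\ge q-1$, which our hypotheses exclude. Hence $d(0)=e(0)=0$.

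The intersection number of a tangent hyperplane minus that of a non-tangent hyperplane is $\varepsilon q^{(m-1)/2}$. Therefore both $d$ and $e$ are *admissible*: they take values in $\{0,-1\}$ on $Z$ and in $\{0,1\}$ off $Z$. Conversely, any point set whose function $e$ is admissible is a quasi-polar space.

**Parabolic case, $m=2n$.** Put $e=\sqrt q\,\hat d$. For $y\ne0$ write
$$|\mathcal P\cap y^\perp|=\frac{q^{2n-1}-1}{q-1}+q^{n-1}\gamma(y),\qquad\gamma(y)\in\{0,\pm1\},$$
and put $\gamma(0)=0$. For odd $q$ we scale $Q$ so that $\gamma=\eta\circ Q$, where $\eta$ is the quadratic character. The quasi-polar condition says that $e+\gamma\in\{0,\pm1\}$ on $V\setminus\{0\}$. On that set, therefore,
$$e\in\{0,\pm1,\pm2\},\qquad -e\gamma=|e|\ \text{ wherever }\gamma\ne0.\tag{3}$$

In all cases $d$ is a sum of homogeneous functions supported on the $H_i$. Hence **$e$ is a sum of $p_i$-invariant functions, $i\le k$.**

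## 3. Sums of invariant functions

The next lemma controls a sum of subspaces through their pairwise angles. This idea comes from Garland's method; compare [DJ].

**Lemma 1.** *Let $\Omega$ be the complement in $V$ of hyperplanes $K_1,\dots,K_t$. Let $p_1,\dots,p_k$ span distinct points, with $kt<q$. Let $f$ be homogeneous and a sum of real $p_i$-invariant functions. Then $f=\sum_i(r_i+g_i)$, where:*

- *$r_i$ and $g_i$ are homogeneous and $p_i$-invariant;*
- *$r_i$ vanishes on, and $g_i$ is supported on, the union of those $K_j$ that contain $p_i$;*
- *we have*
$$\sum_i\|r_i\|^2\le\frac q{q-kt}\|f\|_\Omega^2.\tag{4}$$

*Proof.* Among all decompositions $f=\sum f_i$ into real $p_i$-invariant functions, choose one minimising $\sum\|f_i\|_\Omega^2$. Averaging over scalars preserves minimality, so we may take the $f_i$ homogeneous.

Fix $i\ne j$ and a coset $\pi$ of the span of $p_i,p_j$ that meets $\Omega$. We may add any multiple of $1_\pi$ to $f_i$ and subtract it from $f_j$. By minimality, $f_i$ and $f_j$ therefore have the same mean $\mu$ on $\pi\cap\Omega$.

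Call the $p_i$-lines of $\pi$ rows and its $p_j$-lines columns. Delete those contained in some $K_l$. This leaves a grid $G\supseteq\pi\cap\Omega$. Every row and column of $G$ has at least $q-t$ points in $\Omega$ and at most $t$ points outside $\Omega$.

On $G$, the function $a=f_i-\mu$ depends only on the row, and $b=f_j-\mu$ only on the column. Let $\bar a$ be the mean of $a$ over the rows. Since $\sum_G(a-\bar a)b=0$ and $\sum_{\pi\cap\Omega}b=0$,
$$\Bigl|\sum_{\pi\cap\Omega}ab\Bigr|=\Bigl|\sum_{G\setminus\Omega}(a-\bar a)b\Bigr|
\le t\Bigl(\sum_{\rm rows}a^2\Bigr)^{1/2}\Bigl(\sum_{\rm columns}b^2\Bigr)^{1/2}
\le\frac t{q-t}\|f_i\|_{\pi\cap\Omega}\|f_j\|_{\pi\cap\Omega}.$$
Also $\sum_{\pi\cap\Omega}f_if_j=\mu^2|\pi\cap\Omega|+\sum_{\pi\cap\Omega}ab$. Summing over $\pi$ gives
$$\langle f_i,f_j\rangle_\Omega\ge-\frac t{q-t}\|f_i\|_\Omega\|f_j\|_\Omega.$$
Hence
$$\|f\|_\Omega^2\ge\Bigl(1-\frac{(k-1)t}{q-t}\Bigr)\sum_i\|f_i\|_\Omega^2=\frac{q-kt}{q-t}\sum_i\|f_i\|_\Omega^2 .$$

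Split $f_i=r_i+g_i$ according to the stated supports. Each $p_i$-line on which $r_i\neq0$ has at least $q-t$ points in $\Omega$. So $\|r_i\|^2\le\frac q{q-t}\|f_i\|_\Omega^2$, and (4) follows. ∎

Suppose that a set $Y$ has at most $\lambda$ points on each $p_i$-line meeting $\Omega$, for all $i$. Then
$$\|f\|_{\Omega\cap Y}^2\le k\sum_i\|r_i\|_Y^2\le\frac{k\lambda}{q-kt}\|f\|_\Omega^2.\tag{5}$$

From now on $\Omega=V\setminus T$, except in §5.3. On a $p_i$-line meeting $\Omega$, the form $Q$ is a non-constant polynomial of degree at most $\kappa$. Indeed, either $Q(p_i)\ne0$, or $i\le t$ and the line lies outside $p_i^\perp$. So (5) gives
$$\|f\|_{\Omega\cap Z}^2\le\delta\|f\|_\Omega^2,\qquad\delta:=\frac{k\kappa}{q-kt}.\tag{6}$$
Finally, every admissible function $f$ satisfies
$$\|f\|_\Omega^2=\sum_\Omega f+2\|f\|_{\Omega\cap Z}^2.\tag{7}$$

## 4. Proof of Theorem A

Put $M=\|e\|_\Omega^2$ and $\nu=\sum_{j\le t}1_{H_j}$. General position says that $p_i\notin H_j$ for $j\le t$ and $i\ne j$. For such $i,j$, every $p_i$-invariant function $f$ satisfies
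$$\sum_{H_j}f=\frac1q\sum_Vf,\qquad\|f\|_{H_j}^2=\frac1q\|f\|^2.\tag{8}$$
Lemma 1 gives
$$e=r+\sum_{j\le t}g_j,\qquad r=\sum_{i\le k}r_i,$$
where for $j\le t$ the function $g_j$ is supported on $H_j$ and $r_j$ vanishes on $H_j$.

### 4.1. It suffices to prove $M=0$

Suppose $M=0$. Then $r=0$ by (4). Transforming back gives $d=\sum_{j\le t}d_j$, where $d_j$ is homogeneous, $p_j$-invariant and supported on $H_j$.

Each $p_j$-line in $H_j$ contains a non-zero vector lying on no other $H_l$ with $l\le t$. At that vector $d_j=d$ and $g_j=e$. Since $Q$ is constant on the line, $d_j$ and $g_j$ obey the same restrictions on their values as $d$ and $e$. Moreover,
$$d_j(0)=d(p_j)\in\{0,-1\},\qquad g_j(0)=e(p_j)\in\{0,\pm1\}.$$

We claim that $d(0)=0$. This is already known except in the parabolic case. There $e(0)=\sum g_j(0)$ is an integer, $d(0)=q^{n-1}e(0)$, and $|d(0)|\le t<q$. This proves the claim, and so every $d_j(0)$ is $0$.

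It follows that $\sum_Vd_j$ is divisible by $q-1$. This sum also equals $\pm g_j(0)$ times a power of the characteristic. As $q>2$, it is zero.

Thus $1_{\mathcal P}+d_j$ is the indicator of a set $\mathcal P_j$ of size $|\mathcal P|$, whose associated functions are $d_j$ and $g_j$. So $\mathcal P_j$ is a quasi-polar space that agrees with $\mathcal P$ outside $H_j$. It arises by pivoting, by [SV, Proposition 4.4]. At each point the non-zero $d_j$ have the same sign, and $|d|\le1$. Their supports are therefore disjoint.

### 4.2. The non-parabolic case

If $t=0$, then $\sum_\Omega e=\sum_Ve=0$ and $2\delta<1$. So (6) and (7) give $M=0$.

Let $t\ge1$. By (1), $q>7t^2-2t$. Hence $q\ge7(t-1)^2$ and $q\ge24(t-1)$. Write $\|f\|_\nu^2=\sum_{j\le t}\|f\|_{H_j}^2$. By (8) and (4),
$$\|r\|_\nu^2\le\frac{t(k-1)}q\sum_i\|r_i\|^2\le\beta M,\qquad\beta:=\frac{t(k-1)}{q-kt}.$$

Round $g_j$ to a nearest integer on each $p_j$-line, obtaining $\tilde g_j$, and put $w_j=g_j-\tilde g_j$. At a vector of $H_j$ with $\nu=1$, the number $r+g_j=e$ is an integer, so $|w_j|\le|r|$ there. Each $p_j$-line in $H_j$ has at least $q-t+1$ such vectors. Therefore $\|w_j\|^2\le\frac{24}{23}\|r\|_{H_j}^2$.

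Put $w=\sum w_j$. By (8), $\|w\|_{H_j}\le\|w_j\|+q^{-1/2}\sum_{i\ne j}\|w_i\|$. Hence
$$\|w\|_\nu\le\Bigl(1+\frac{t-1}{\sqrt q}\Bigr)\Bigl(\sum_j\|w_j\|^2\Bigr)^{1/2}
\le\Bigl(1+\frac1{\sqrt7}\Bigr)\sqrt{\frac{24}{23}}\,\|r\|_\nu\le\sqrt2\,\|r\|_\nu .$$
The function $h=e-\sum\tilde g_j=r+w$ is integer-valued and equals $e$ on $\Omega$. Consequently
$$\sum_V\nu|h|\le\|h\|_\nu^2\le(1+\sqrt2)^2\beta M\le6\beta M.$$

Consider the test function $\psi=1+(t-1)/q-\nu$. By (8) it is orthogonal to every $\tilde g_j$. On $\Omega$ it is a constant at least $1$, and off $\Omega$ we have $|\psi|\le\nu$. By (6) and (7), $\sum_\Omega e\ge(1-2\delta)M\ge0$. So
$$\langle e,\psi\rangle=\langle h,\psi\rangle\ge(1-2\delta-6\beta)M.$$

On the other hand, (2) gives $\sum_Ve=0$ and $\sum_{H_j}e=\varepsilon N(1-1/q)\,d(p_j)$. If exactly $s$ of the points $P_j$ are missing from $\mathcal P'$, we obtain
$$(1-2\delta-6\beta)M\le\varepsilon sN(1-1/q).$$
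Condition (1) says precisely that $1-2\delta-6\beta>0$. Hence $M=0$ if $\varepsilon=-1$ or $s=0$.

Conversely, disjoint pivots in general position keep every $P_j$. This proves part 1.

**Remark.** In the non-parabolic case any disjoint pivots do produce a quasi-polar space. Their functions satisfy $e_ie_j\ge0$ and $\langle e_i,e_j\rangle=\langle d_i,d_j\rangle=0$ for $i\ne j$. So the $e_j$ have disjoint supports, and their sum is admissible.

### 4.3. The parabolic case

Here $t=k$ and $t^2\le q/16$. Thus $\sum\|r_i\|^2\le\frac{16}{15}M$ and $\delta\le\frac2{15}$. We construct majorants $\phi_j\ge|r_j|$ such that $\gamma\phi_j$ is almost orthogonal to every $r_i$.

**Construction.** Fix $j$. The set $Y=Z\setminus H_j$ meets every $p_j$-line outside $H_j$ exactly once. A *block* is a set
$$\{x+sp_i:s\ne0\}\subseteq Y,\qquad i\ne j,\quad x\in Z\cap H_i\cap H_j .$$
Its two *halves* are given by $\eta(s)=1$ and $\eta(s)=-1$. Each $y\in Y$ lies in exactly $\nu(y)$ blocks. Each block $\ell$ satisfies $\sum_\ell(\nu-1)\le t-2$.

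Let $b_\ell$ be the absolute difference between the sums of $|r_j|$ over the two halves of $\ell$. Cauchy–Schwarz on the heavier half gives
$$b_\ell^2\le(q/2+t)\sum_\ell r_j^2/\nu .$$
The lighter half has at least $q/2-t$ vectors with $\nu=1$. Spread the additional weight $b_\ell$ evenly over them. These vectors lie in no other block, so all blocks become balanced simultaneously. The added function has squared norm at most
$$\sum_\ell\frac{b_\ell^2}{q/2-t}\le\frac{q/2+t}{q/2-t}\|r_j\|_Y^2\le\frac97\|r_j\|_Y^2 .$$

Extend the resulting weights along $p_j$-lines, and by zero on $H_j$. We obtain a $p_j$-invariant function $\phi_j\ge|r_j|$ with $\|\phi_j\|\le\frac{11}5\|r_j\|$. It has equal sums on the two halves of every block.

**Claim.** $|\langle r_i,\gamma\phi_j\rangle|\le q^{-1/2}\|r_i\|\|\phi_j\|$ for all $i,j$.

For $i=j$ the inner product vanishes, since $\gamma$ sums to zero on each $p_j$-line outside $H_j$.

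Let $i\ne j$ and $b=B(p_i,p_j)\neq0$. Partition $V$ into the planes $\pi=\{x+sp_i+up_j:s,u\in\mathbb F_q\}$ with $x\in H_i\cap H_j$. On such a plane, $\gamma=\eta(Q(x)+bsu)$. The function $r_i$ depends only on $u$ and vanishes for $u=0$, and $\phi_j$ depends only on $s$.

If $Q(x)=0$, then $\pi$ contributes zero, because its block is balanced. If $Q(x)\ne0$, consider the matrix $A=(\eta(Q(x)+bsu))$ with rows $u\ne0$ and columns $s\in\mathbb F_q$. The standard quadratic character sum gives $AA^{\mathsf T}=qI-vv^{\mathsf T}$, where $v_u=\eta(u)$. So $A$ has operator norm at most $\sqrt q$, and $\pi$ contributes at most $q^{-1/2}\|r_i\|_\pi\|\phi_j\|_\pi$ in absolute value. Summing over the planes proves the claim.

**Conclusion.** The product $r_i\phi_j$ vanishes on $H_i\cup H_j$. By (8), the sum of $|r_i|\phi_j$ over any other $H_l$ is at most $\|r_i\|\|\phi_j\|/q$. On $\Omega$ we have $e=\sum r_i$ and $\sum\phi_j\ge|e|$. So (6), (3) and the claim give
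$$\frac{13}{15}M\le\|e\|_{\Omega\setminus Z}^2\le-\sum_{i,j}\langle r_i,\gamma\phi_j\rangle_\Omega
\le\frac{11}5\Bigl(\frac1{\sqrt q}+\frac tq\Bigr)\,t\sum_i\|r_i\|^2\le\frac{11}{15}M .$$
Hence $M=0$. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

By the Corollary we may assume $t\ge1$. In this section $k$ is fixed and $q\to\infty$. All estimates are uniform in $m$ and in the other data.

### 5.1. Integer functions with integer transform

Let $\|f\|_A=N^{-1}\sum_V|\hat f|$. This is the sum of the absolute values of the coefficients of $f$ in its expansion into characters. In particular $\max|f|\le\|f\|_A$.

The next lemma is a version of the quantitative idempotent theorem of Green and Sanders [GS]. We use their induction on almost integer-valued functions. Homogeneity makes the inductive step elementary.

**Lemma 2.** *Fix $K$, and let $q$ be sufficiently large in terms of $K$. Every homogeneous $f:V\to\mathbb Z$ with $\|f\|_A\le K$ is a sum of at most $2K$ terms $\theta1_U$, where $U$ is a subspace, $\theta\in\mathbb Z$ and $|\theta|\le K+1$.*

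*Proof.* We maintain homogeneous functions $f,F$ such that $f$ is integer-valued, $\|F\|_A\le K$, and $\max|F-f|=o(1)$. Initially $F=f$.

For a subspace $W$, let $\mu(W)$ be the mean of $F$ on $W$. Expand $F|_W$ into characters of $W$. The coefficients have total absolute value at most $K$. By homogeneity, each coefficient of a non-trivial character is repeated $q-1$ times, so it has absolute value at most $K/(q-1)$. The variance of $F$ on $W$ is therefore at most $K^2/(q-1)$. Hence $\mu(W)$ is within $o(1)$ of an integer $\theta(W)$.

Suppose $f\neq0$. Since $\theta(\langle x\rangle)=f(x)$ for every $x$, there is a maximal subspace $U$ with $\theta(U)\ne0$. Let $F_U(x)$ be the mean of $F$ on $x+U$. For $x\notin U$,
$$\mu(U+\langle x\rangle)=\tfrac1q\mu(U)+\bigl(1-\tfrac1q\bigr)F_U(x),$$
so $F_U(x)=o(1)$ by maximality. Thus $F_U$ is uniformly within $o(1)$ of $\theta(U)1_U$.

The function $F_U$ consists of those terms in the expansion of $F$ whose characters are trivial on $U$. Hence
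$$\|F-F_U\|_A=\|F\|_A-\|F_U\|_A\le\|F\|_A-\tfrac12 .$$
Replace $(f,F)$ by $(f-\theta(U)1_U,\,F-F_U)$ and repeat. There are at most $2K$ steps, so the errors remain $o(1)$ and the process ends with $f=0$. ∎

**Lemma 3.** *Let $f$ be homogeneous, with $f$ and $\hat f$ integer-valued and $\|f\|_\Omega^2=O(N)$. Then $f=\sum_U\theta_U1_U$ on $\Omega$. Here the sum is over $O(1)$ distinct subspaces $U\not\subseteq T$ with $|U|=N$, and the $\theta_U$ are bounded non-zero integers. In particular, $f=\theta_U$ on all but $o(N)$ vectors of $U$.*

*Proof.* For $\alpha\in\mathbb F_q^t$ put
$$f_\alpha(x)=f(x)\prod_{j\le t}\bigl(1-\chi(B(x,\alpha_jp_j))\bigr).$$
Its transform is a signed sum of translates of $\hat f$, and so is integer-valued. Hence $\sum|\widehat{f_\alpha}|\le\|\widehat{f_\alpha}\|^2=\|f_\alpha\|^2$. The average of $f_\alpha$ over $\alpha$ is $f1_\Omega$, and the average of $|f_\alpha|^2$ is $2^tf^21_\Omega$. Therefore
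$$\|f1_\Omega\|_A\le2^t\|f\|_\Omega^2/N.\tag{9}$$

Apply Lemma 2 to $f1_\Omega$. Collect equal subspaces, and discard those contained in $T$ or having coefficient zero. Let $U$ be a largest remaining subspace, if there is one. The other subspaces and $T$ together cover $O(|U|/q)$ of its vectors, and $f\ne0$ on the rest. So $|U|=O(N)$. Since $|U|/N$ is an integer power of $\sqrt q$, we get $|U|\le N$.

Subtract from $f$ the terms with $|U|=N$, and call the result $f'$. By (2), both $f'$ and $\widehat{f'}$ are integer-valued. Also $\|f'\|_\Omega^2=o(N)$. Applying (9) to $f'$ gives $\max_\Omega|f'|=o(1)$, so $f'$ vanishes on $\Omega$. ∎

### 5.2. The non-parabolic case

Inclusion–exclusion and (2) give $|\sum_\Omega e|\le2^tN$ and $|\sum_\Omega d|\le2^tN$. Since $\delta=o(1)$, (6) and (7) yield
$$\|e\|_\Omega^2=O(N),\qquad\|e\|_{\Omega\cap Z}^2=o(N).$$
Apply Lemma 3 to $e$. Admissibility and the second estimate force all coefficients to be $1$. Thus $e=e'+\sum_U1_U$, with $e'$ supported on $T$.

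It follows that
$$d':=\varepsilon\widehat{e'}=d-\varepsilon\sum_U1_{U^\perp}$$
is a sum of $p_j$-invariant functions with $j\le t$. It differs from $d$ by a bounded function with support of size $O(N)$. Using (7) for $d$ and (6) for $d'$, we get
$$\|d'\|_\Omega^2\le2\delta\|d'\|_\Omega^2+O(N).$$
So Lemma 3 applies to $d'$. It gives $d'=c+\sum_W\theta_W1_W$, with $c$ vanishing on $\Omega$.

Each $W$ contains some $p_j$ with $j\le t$. Otherwise (5) with $\lambda=1$ would give $\|d'\|_{\Omega\cap W}^2=o(N)$, although $d'=\theta_W\neq0$ on almost all of $W$.

Hence $c$ is also a sum of $p_j$-invariant functions with $j\le t$. In Lemma 1 applied to $c$, all the $r_j$ vanish. Each $g_j$ splits into weighted cones with vertex $P_j$, lying in those $H_l$ with $l\le t$ that contain $P_j$. So $c$ has the required form, and
$$d=c+\varepsilon\sum_U1_{U^\perp}+\sum_W\theta_W1_W.\tag{10}$$

It remains to determine the signs. Let $X$ be a subspace of size $N$ that is not totally singular. Counting along $p$-lines for some $p\in X\setminus Z$ gives $|X\cap Z|\le\kappa N/q=o(N)$.

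*Suppose $\varepsilon=-1$.* Then no subspace $X$ of size $N$ is totally singular. By admissibility and (2),
$$-|X\cap Z|\le\sum_Xe=-\sum_{X^\perp}d\le|X^\perp\cap Z|.$$
So $e$ and $d$ both have sum $o(N)$ on every subspace of size $N$. By the last assertion of Lemma 3, no $U$ occurs. Then $d'=d$, and no $W$ occurs either.

*Suppose $\varepsilon=+1$.* Collect equal subspaces in (10), and let $X$ have non-zero coefficient $\theta$. If $X\subseteq T$, then $X$ is none of the $W$, so $\theta=1$.

Otherwise $d=\theta$ on almost all of $X$. So $\theta=\pm1$, and $X\subseteq H_i$ for some $i\le k$. If $\theta=-1$, then $X$ is totally singular, and $p_i\in X^\perp=X\subseteq Z$. This makes $H_i$ tangent, contrary to $X\not\subseteq T$. Thus $\theta=1$, and part 1 is proved.

### 5.3. The parabolic case

Call $P_1,\dots,P_t$ and, for even $q$, the nucleus the *vertices*. Let $\Omega$ be the set of $y$ such that $y^\perp$ contains no vertex. It is the complement of at most $t+1$ hyperplanes, and for odd $q$ it equals $V\setminus T$. Put $M=\|e\|_\Omega^2$.

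First, $\gamma$ sums to zero on each $p_i$-line meeting $\Omega$. Indeed, such a line represents the $q$ hyperplanes other than $H_i$ through a hyperplane of $H_i$ that misses $P_i$. They share $(q^{2n-2}-1)/(q-1)$ points of $\mathcal P$, and they partition the $q^{2n-1}$ points of $\mathcal P\setminus H_i$. Their mean intersection number is therefore $(q^{2n-1}-1)/(q-1)$.

For $\alpha\in\mathbb F_q^t$ and $I\subseteq\{1,\dots,t\}$, put $v_I=\sum_{i\in I}\alpha_ip_i$. Since $e$ is a sum of $p_i$-invariant functions,
$$\sum_I(-1)^{|I|}e(x+v_I)=0.$$
Multiply by $q^{-t}\gamma(x)$, and sum over the pairs $(x,\alpha)$ for which every $x+v_J$ lies in $\Omega$. In the term indexed by $I$, substitute $y=x+v_I$.

For fixed $y\in\Omega$ and random $\alpha$, each vector $y-v_I+v_J$ is uniformly distributed on an affine subspace through $y$. So it lies outside $\Omega$ with probability at most $(t+1)/q$. The term indexed by $I$ is therefore
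$$(-1)^{|I|}\sum_{y\in\Omega}e(y)\bigl(\mathbb E_\alpha\,\gamma(y-v_I)+o(1)\bigr).$$
If $i\in I$, the range of $y-v_I$ is a union of $p_i$-lines, almost all of which meet $\Omega$. So the expectation is $o(1)$ for $I\ne\emptyset$. Hence $\sum_\Omega e\gamma=o(1)\sum_\Omega|e|$.

By (3), the vectors of $\Omega$ with $\gamma\ne0$ thus contribute only $o(1)M$ to $M$. For odd $q$, those with $\gamma=0$ contribute $o(1)M$ by (6). For even $q$ there are none, since every tangent hyperplane contains the nucleus. So $M=0$.

By Lemma 1, $e$ is now a sum of homogeneous functions, each $p_i$-invariant and supported on $v^\perp$ for some $i$ and some vertex $\langle v\rangle\in H_i$. The transform of such a function is a weighted cone with vertex $\langle v\rangle$ in $H_i$. This completes the proof of Theorem B. ∎

## 6. Sharpness

The following examples use standard replacement constructions.

**Example 1: the condition on the $P_j$, and the subspaces $U$.** In $Q^+(3,q)$, replace one line $\ell$ of a regulus by an external line $\ell'$. The resulting $q+1$ disjoint lines meet every plane in $q+1$ or $2q+1$ points. Choose $H_1\supset\ell$, and choose $H_2\supset\ell'$ missing $P_1$. These planes are in general position, and $H_2$ is not tangent. Here $P_1\notin\mathcal P'$, and points are added outside $T$.

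**Example 2: general position.** Let $Q=x\cdot y+Q_0(z)$ be elliptic or hyperbolic, with $x,y\in\mathbb F_q^2$. Let $\sigma$ interchange $(a,0)$ and $(0,a)$ for every $a$, and fix all other vectors. Let $\mathcal P'$ be the zero set of the Maiorana–McFarland type function
$$F=x\cdot\sigma(y)+Q_0(z).$$
Summing first over $x$ shows that $\chi(\lambda F)$ has transform $\varepsilon\chi(-F/\lambda)$ for $\lambda\ne0$. The same identity holds for $Q$. Summing over $\lambda$ gives $e=d$, so $\mathcal P'$ is a quasi-quadric.

It agrees with $\mathcal P$ outside the tangent hyperplanes $H_i:y_i=0$, $i=1,2$. On $H_1\setminus H_2$ its equation is $x_1y_2+Q_0(z)=0$. This set is invariant in the direction $P_2$ but not in the direction $P_1$. So $\mathcal P'$ does not arise by disjoint pivots in $H_1,H_2$.

**Example 3: the range in Theorem A.** Let $m$ be odd and $q$ a square, and write $\bar a=a^{\sqrt q}$. Let $[\,,]$ be a non-degenerate alternating form on $V_0=\mathbb F_{\sqrt q}^{m+1}$, extended bilinearly to $V$. Choose $\omega\ne0$ with $\bar\omega=-\omega$. Then $B(x,y)=\omega[x,\bar y]$ is a Hermitian form. Let $\mathcal P$ be its variety.

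Fix $0\ne w\in V_0$. For $\xi\in\mathbb F_q$, put $\tau_\xi(x)=x+\xi[x,w]w$, and let $\Sigma_\xi$ be the Baer subgeometry defined by $\tau_\xi V_0$. We have
$$B(\tau_\xi x,\tau_{\bar\xi}y)=B(x,y),\qquad Q(\tau_\xi x)=\omega(\bar\xi-\xi)[x,w]^2\quad(x\in V_0).$$
Take $\xi\ne\bar\xi$. Then $\Sigma_0\subset\mathcal P$, and both $\Sigma_\xi$ and $\Sigma_{\bar\xi}$ meet $\mathcal P$ exactly in the hyperplane $\Pi:[x,w]=0$ of $\Sigma_0$. Put $\mathcal P'=(\mathcal P\setminus\Sigma_0)\cup\Sigma_\xi$.

A Baer subgeometry has two hyperplane intersection numbers, which differ by $q^{(m-1)/2}$. For $\Sigma_\xi$, the larger one occurs at $y^\perp$ exactly when $\langle y\rangle\in\Sigma_{\bar\xi}$, and likewise for $\Sigma_0$. So $e=1_{\Sigma_{\bar\xi}}-1_{\Sigma_0}$ is admissible, and $\mathcal P'$ is quasi-Hermitian.

Choose a line of $\Pi$ on which $[\,,]$ is non-degenerate. The tangent hyperplanes at its $\sqrt q+1$ points are in general position and cover $\Sigma_0\cup\Sigma_\xi$. All their points of tangency lie in $\mathcal P'$. However, a non-trivial pivot removes $q$ collinear points, and $\Sigma_0$ has at most $\sqrt q+1<q$ points on a line. So the conclusion of Theorem A fails for $k=\sqrt q+1$.

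**Example 4: the range in the Corollary.** The polar hyperplanes of the $q+1$ points of a line external to an elliptic or hyperbolic quadric are non-tangent, and they cover the whole space. So for $k=q+1$ we may take $\mathcal P'$ to be any other quadric of the same type.
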